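\documentclass[3p]{elsarticle}

\usepackage{amsmath,amssymb,amsthm}
\biboptions{square}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\real}{\mathbb R}
\newcommand{\Ee}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\I}{\mathbf 1}
\newcommand{\pU}{p^{\mathsf U}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\begin{frontmatter}

\title{A short proof of the Chung-type LIL for L\'evy-type processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the small-time $\liminf$ law of the iterated logarithm of Knopova and Schilling for one-dimensional Feller processes. One inequality for a bump function yields the exit estimates, and a decomposition into disjoint events replaces the block argument of Dupuis. The original statement needs two corrections: its sign condition has to be two-sided, and a doubling condition is required if the law is written with an inverse norming function. Examples show that neither correction can be left out.
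\end{abstract}

\begin{keyword}
Law of the iterated logarithm \sep L\'evy-type process \sep Feller process \sep symbol \sep exit time.
\MSC[2020] 60F15 \sep 60G51 \sep 60J35 \sep 60J76
\end{keyword}

\end{frontmatter}

\section{Introduction}\label{intro}

Let $(X_t)_{t\geq 0}$ be a one-dimensional Feller process, fix $x\in\real$, and write
\[
    X_t^*:=\sup_{0\leq s\leq t}|X_s-x|,\qquad \phi(t):=\frac{t}{\log|\log t|}.
\]
This note is about two forms of the Chung-type LIL (law of the iterated logarithm) at time zero. They say that, $\Pp^x$-almost surely,
\begin{gather}
    \varliminf_{t\to 0}\frac{X_t^*}{u^{-1}(x,\phi(t))}=C(x),\label{lil-inv}\\
    \varliminf_{t\to 0}\frac{u(x,X_t^*)}{\phi(t)}=L(x),\label{lil-dir}
\end{gather}
where $u$ is computed from the symbol of the process. The main theorem of Knopova and Schilling \cite[Theorem~2]{KS} asserts \eqref{lil-inv} with a constant $C(x)>0$ under the assumptions \eqref{A1}--\eqref{A3} below. Our aim is to simplify its proof.

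Taken literally, that statement is false. Under \eqref{A1}--\eqref{A3} one can have $C(x)=0$, even for a symmetric L\'evy process, and one can have $C(x)=\infty$; see Section~\ref{sec-ex}. We therefore prove a corrected version. With a two-sided form of \eqref{A3}, which the original argument uses tacitly, \eqref{lil-dir} holds with $0<L(x)<\infty$. This gives the exit time law on which the proof in \cite{KS} rests. If, in addition, $u^{-1}(x,\cdot)$ is doubling, then \eqref{lil-inv} holds with $0<C(x)<\infty$.

\paragraph{Feller processes}
We consider conservative Markov processes whose transition semigroup is strongly continuous on the space of continuous functions vanishing at infinity. Paths are c\`adl\`ag, and $(\mathcal F_t)_{t\geq0}$ is the usual augmented filtration. When the domain $D(A)$ of the generator contains $C_c^\infty(\real)$, one has
\[
    Ag(y)=-\int_\real e^{iy\xi}\,p(y,\xi)\,\hat g(\xi)\,d\xi,\qquad
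    \hat g(\xi)=\frac1{2\pi}\int_\real e^{-iz\xi}g(z)\,dz,\qquad g\in C_c^\infty(\real),
\]
and the \emph{symbol} $p$ is of L\'evy--Khintchine form,
\[
    p(y,\xi)=il(y)\xi+\tfrac12\sigma^2(y)\xi^2+\int_{z\neq0}\big(1-e^{i\xi z}+i\xi z\I_{(0,1]}(|z|)\big)\,\nu(y,dz),
\]
see \cite[Theorem~4.5.21]{Jac}. From the general theory \cite[Chapters~III and VII]{RY} we need only the Markov property at fixed times, Blumenthal's law that $\mathcal F_{0+}$ is $\Pp^x$-trivial, and Dynkin's formula: for $g\in D(A)$ and a bounded stopping time $\tau$,
\begin{equation}\label{dynkin}
    \Ee^y\int_0^\tau(-Ag)(X_s)\,ds=g(y)-\Ee^y g(X_\tau).
\end{equation}

\paragraph{Earlier results and proofs}
Chung-type laws were obtained by Taylor \cite{Ta67} for stable processes, by Fristedt and Pruitt \cite{FP71} for subordinators, and by Dupuis \cite{Du74} for symmetric L\'evy processes. Wee \cite{Wee} treated non-symmetric L\'evy processes under a two-sided sign condition. Aurzada, D\"oring and Savov \cite{ADS} derive such laws from small deviation estimates, using independent increments along a sparse sequence of times. They also point out that constants inside the inverse norming function can change its order.

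The proof in \cite{KS} quotes two maximal inequalities from \cite{Sch98,SW}. For the main step it refers to Dupuis' argument, which shows that with probability at least $1-e^{-m^{1/4}}$ some exit time in the $m$th block of radii is unusually long. Kim, Kumagai and Wang \cite{KKW} carry out this scheme for symmetric jump processes. The closest work is that of Cho, Kim and Lee \cite[Theorems~1.2 and 2.4]{CKL}, who adapt the same scheme to general state spaces. The corrected formulation used here is essentially theirs: they prove \eqref{lil-dir} for Feller processes on $\real^d$ under similar hypotheses, including a two-sided sign condition, and they obtain \eqref{lil-inv} under a lower scaling condition.

\paragraph{The present proof}
There are two simplifications. First, both maximal inequalities are read off from one estimate for a compactly supported function (Lemma~\ref{lem-bump}), so the generator need not be extended beyond $C_c^\infty(\real)$. Applying Dynkin's formula to a bump function is Schilling's method \cite{Sch98} for extending Pruitt's inequalities \cite{Pr81}; we use the fact that near its top the same bump also gives the reverse estimate. Second, the block argument and the passage from exit times back to $X_t^*$ are replaced by Lemma~\ref{lem-last}. This is the classical last-occurrence decomposition, familiar from the recurrence criterion for Markov chains, applied along a sparse sequence of times as in \cite{ADS}. The idea of steering the path towards $x$ in Lemma~\ref{lem-exit} is taken from \cite[Lemma~7]{KS}, and the proof of $L(x)>0$ is the usual Borel--Cantelli argument. None of the results of these papers is used in the proof of Theorem~\ref{main}.

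\section{The $\liminf$ LIL for Feller processes}\label{sec-lil}

The norming function is defined, for $0<r\leq1$ and small $\rho>0$, by
\[
    \pU(y,\xi):=\int_{z\neq0}\min\{|\xi z|^2,1\}\,\nu(y,dz),\qquad
    u(x,r):=\frac{1}{\inf_{|y-x|\leq3r}\pU(y,\frac1r)},\qquad
    u^{-1}(x,\rho):=\inf\{r:u(x,r)\geq\rho\}.
\]
Put $u(x,0):=0$. The function $u(x,\cdot)$ is non-decreasing. We always suppose that $\nu(x,\real\setminus\{0\})=\infty$. This is implicit in \eqref{lil-inv}, since otherwise $u(x,0+)>0$ and the denominator vanishes for small $t$. The assumptions of \cite{KS} are
\begin{gather}
    C_c^\infty(\real)\subset D(A),\qquad\sigma\equiv0,\qquad
    \exists c_0<\infty\quad\forall y,\xi\in\real:\quad|\Im p(y,\xi)|\leq c_0\Re p(y,\xi);
    \tag{\bfseries A1}\label{A1}\\
    \exists\kappa>1\quad\forall r\in(0,1]:\quad
    \sup_{|y-x|\leq2r}\pU\big(y,\tfrac1r\big)\leq\kappa\inf_{|y-x|\leq3r}\pU\big(y,\tfrac1r\big);
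    \tag{\bfseries A2}\label{A2}\\
    \exists t_0,q\in(0,1)\quad\forall t\leq t_0,\ |y-x|<1:\quad\Pp^y(X_t<y)\leq q;
    \tag{\bfseries A3}\label{A3}
\end{gather}
together with the continuity of $y\mapsto p(y,\xi)$, which we do not need. The two corrections are
\begin{gather}
    \exists t_0,q\in(0,1)\quad\forall t\leq t_0,\ |y-x|<1:\quad\Pp^y(X_t>y)\leq q;
    \tag{\bfseries A3$'$}\label{A3p}\\
    \exists K<\infty:\quad u^{-1}(x,2\rho)\leq K\,u^{-1}(x,\rho)\quad\text{for all small }\rho>0.
    \tag{\bfseries D}\label{D}
\end{gather}
All constants may depend on $x$. If both \eqref{A3} and \eqref{A3p} hold, we take common values of $t_0$ and $q$.

\begin{theorem}\label{main}
Let $(X_t)_{t\geq0}$ be a one-dimensional Feller process which satisfies \eqref{A1} and \eqref{A2}.
\begin{enumerate}
\item[\upshape a)] There is a constant $L(x)\in(0,\infty]$ such that \eqref{lil-dir} holds $\Pp^x$-a.s.
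\item[\upshape b)] Under \eqref{D} there is a constant $C(x)\in(0,\infty]$ such that \eqref{lil-inv} holds $\Pp^x$-a.s.
\item[\upshape c)] Under \eqref{A3} and \eqref{A3p} the constants in {\upshape a)} and {\upshape b)} are finite.
\end{enumerate}
\end{theorem}

The corrections cost nothing in the example which accompanies the theorem in \cite{KS}.

\begin{example}\label{ex-stable}
Consider the stable-like process of \cite[Example~3]{KS}. Its symbol is real and $\pU(y,\xi)=|\xi|^{\alpha(y)}$, where $\alpha\in C_b^1(\real)$ takes values in a compact subset of $(0,2)$. Since $|\alpha(y)-\alpha(x)|\,|\log r|$ is bounded for $|y-x|\leq3r\leq3$, condition \eqref{A2} holds and $u(x,r)$ is comparable to $r^{\alpha(x)}$. Hence $u^{-1}(x,\rho)$ is comparable to $\rho^{1/\alpha(x)}$, which gives \eqref{D}. Condition \eqref{A3} is checked in \cite{KS}, and \eqref{A3p} is the same condition for $-X$, a process of the same type.
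\end{example}

We prepare the proof with three lemmas. Let $f(z):=\exp\big(-z^2/(1-z^2)\big)$ for $|z|<1$ and $f(z):=0$ otherwise. Then $f\in C_c^\infty(\real)$ is even, $f(0)=1$, and $e^{-w}\leq1/(1+w)$ shows that
\[
    \min\{z^2,1\}\leq1-f(z)\leq1.
\]
Set $f_{a,r}(y):=f((y-a)/r)$ and $M:=2(1+c_0)\int_\real(1+|\xi|)^3|\hat f(\xi)|\,d\xi$. Note that $M\geq2$, as $\int\hat f=f(0)=1$.

\begin{lemma}\label{lem-bump}
If \eqref{A1} holds, then for all $a,y\in\real$ and $r>0$
\begin{equation}\label{bump}
    \Big(1-M\,\frac{|y-a|}{r}\Big)\,\pU\big(y,\tfrac1r\big)\leq-Af_{a,r}(y)\leq M\,\pU\big(y,\tfrac1r\big).
\end{equation}
\end{lemma}

\begin{proof}
A change of variables gives
\[
    -Af_{a,r}(y)=\int_\real e^{i\xi(y-a)/r}\,p\big(y,\tfrac\xi r\big)\,\hat f(\xi)\,d\xi.
\]
By the sector condition and $1-\cos(\xi w)\leq2(1+\xi^2)\min\{w^2,1\}$,
\[
    \big|p\big(y,\tfrac\xi r\big)\big|
    \leq(1+c_0)\int\big(1-\cos\tfrac{\xi z}{r}\big)\,\nu(y,dz)
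    \leq2(1+c_0)(1+\xi^2)\,\pU\big(y,\tfrac1r\big).
\]
This proves the upper bound. Combined with $|e^{iw}-1|\leq|w|$, it also yields
\[
    |Af_{a,r}(y)-Af_{y,r}(y)|\leq M\,\frac{|y-a|}{r}\,\pU\big(y,\tfrac1r\big).
\]
So it is enough to prove the lower bound for $a=y$. Since $Af_{y,r}$ and $\hat f$ are real, Fubini's theorem and Fourier inversion give
\[
    -Af_{y,r}(y)=\int_\real\Re p\big(y,\tfrac\xi r\big)\,\hat f(\xi)\,d\xi
    =\int\big(1-f(\tfrac zr)\big)\,\nu(y,dz)\geq\pU\big(y,\tfrac1r\big).\qedhere
\]
\end{proof}

From now on we write $h(r):=\pU(x,1/r)$. This function is positive, continuous and non-increasing, and $h(0+)=\infty$. For $\lambda\geq1$ the definition of $\pU$ gives $\pU(y,\xi/\lambda)\geq\lambda^{-2}\pU(y,\xi)$. By \eqref{A2},
\begin{equation}\label{comp}
    \frac1{h(r)}\leq u(x,r)\leq\frac{\kappa}{h(r)}
    \qquad\text{and}\qquad
    \frac{h(r)}{\kappa}\leq\pU\big(y,\tfrac1r\big)\leq\kappa h(r)
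    \qquad(0<r\leq1,\ |y-x|\leq2r).
\end{equation}
The supremum $X_t^*$ is always centred at $x$, whatever the starting point of the process.

\begin{lemma}\label{lem-exit}
Assume \eqref{A1} and \eqref{A2}. There is $c_1>0$ such that for $0<r\leq1$, $|y-x|\leq r$ and $t>0$
\begin{gather}
    \Pp^y\Big(\sup_{s\leq t}|X_s-y|>r\Big)\leq M\kappa\,t\,h(r),\label{exit1}\\
    \Pp^y(X_t^*\leq r)\leq e^{1-c_1t\,h(r)}.\label{exit2}
\end{gather}
If also \eqref{A3} and \eqref{A3p} hold, there are $\theta,c_2>0$ such that for all small $r$, $|y-x|\leq r$ and $t>0$
\begin{equation}\label{exit3}
    \Pp^y(X_t^*\leq2r)\geq\theta\,e^{-c_2t\,h(r)}.
\end{equation}
\end{lemma}

\begin{proof}
Use \eqref{dynkin} with $g=f_{y,r}$ and $\tau=t\wedge\inf\{s:|X_s-y|>r\}$. On the event in \eqref{exit1} we have $g(X_\tau)=0$, so the right-hand side of \eqref{dynkin} is at least the probability of that event. For $s<\tau$ we have $|X_s-x|\leq2r$, so the integrand is at most $M\kappa h(r)$ by \eqref{bump} and \eqref{comp}. This is \eqref{exit1}.

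Next take the wider bump $g=f_{x,2Mr}$. For $|z-x|\leq r$, \eqref{bump} and \eqref{comp} give
\[
    -Ag(z)\geq\tfrac12\,\pU\big(z,\tfrac1{2Mr}\big)\geq\frac{h(r)}{8M^2\kappa}=\frac eT,
    \qquad\text{where}\quad T:=\frac1{c_1h(r)},\quad c_1:=\frac1{8eM^2\kappa}.
\]
With $\tau=T\wedge\inf\{s:|X_s-x|>r\}$, formula \eqref{dynkin} yields $1\geq(e/T)\,\Ee^y\tau\geq e\,\Pp^y(X_T^*\leq r)$ for all $|y-x|\leq r$. The Markov property at $T,2T,\dots$ gives $\Pp^y(X_t^*\leq r)\leq e^{-\lfloor t/T\rfloor}$, and \eqref{exit2} follows.

For \eqref{exit3} put $\theta:=(1-q)/2$ and redefine $T:=\theta/(M\kappa h(r))$. Let $r<1$ be so small that $T\leq t_0$. By \eqref{exit1}, \eqref{A3} and \eqref{A3p}, the event
\[
    \Big\{\sup_{s\leq T}|X_s-y|\leq r,\quad(X_T-y)(y-x)\leq0\Big\}
\]
has $\Pp^y$-probability at least $1-\theta-q=\theta$. On this event $X_T^*\leq2r$. Moreover $|X_T-x|\leq r$, because the increment $X_T-y$ has size at most $r$ and, if $y\neq x$, does not point away from $x$. The step can thus be repeated, and the Markov property gives $\Pp^y(X_t^*\leq2r)\geq\theta^{\lceil t/T\rceil}\geq\theta^{1+t/T}$. This is \eqref{exit3} with $c_2:=M\kappa\theta^{-1}\log(1/\theta)$.
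\end{proof}

The last lemma takes the place of the second Borel--Cantelli lemma. It uses only the Markov property.

\begin{lemma}\label{lem-last}
Let $t_n\downarrow0$, $r_n>0$ and $p_n:=\inf_{|y-x|\leq r_n}\Pp^y(X_{t_n}^*\leq2r_n)$. If
\[
    \sum_np_n=\infty\qquad\text{and}\qquad\lim_{n\to\infty}\Pp^x(X_{t_{n+1}}^*>r_n)=0,
\]
then $\Pp^x$-a.s.\ $X_{t_n}^*\leq2r_n$ for infinitely many $n$.
\end{lemma}

\begin{proof}
Let $E_n:=\{X_{t_n}^*\leq2r_n\}$ and $G_n:=\bigcap_{k>n}E_k^c$. The events $G_n$ increase to the event $G$ that only finitely many $E_n$ occur, and the events $E_n\cap G_n$ are pairwise disjoint. Since the times decrease, $H_n:=G_n\cap\{X_{t_{n+1}}^*\leq r_n\}$ belongs to $\mathcal F_{t_{n+1}}$. If $H_n$ occurs and the path stays in $[x-2r_n,x+2r_n]$ during $[t_{n+1},t_{n+1}+t_n]$, then $E_n\cap G_n$ occurs. By the Markov property at $t_{n+1}$,
\[
    1\geq\sum_n\Pp^x(E_n\cap G_n)\geq\sum_np_n\,\Pp^x(H_n).
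\]
As $\Pp^x(H_n)\to\Pp^x(G)$ and $\sum_np_n=\infty$, this forces $\Pp^x(G)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Blumenthal's law, the lower limits in \eqref{lil-inv} and \eqref{lil-dir} are $\Pp^x$-a.s.\ equal to constants $C(x),L(x)\in[0,\infty]$. It remains to bound them. Below, $n$ is large and $r_n$ is chosen by prescribing a large value of $h(r_n)$. This is possible since $h$ is continuous with $h(0+)=\infty$, and in both cases $r_n\to0$.

\smallskip
\emph{Step 1: $L(x)>0$.} Choose $r_n$ with $h(r_n)=2/(c_1\phi(e^{-n}))$. By \eqref{exit2}, $\Pp^x(X_{e^{-n}}^*\leq r_n)\leq en^{-2}$. The Borel--Cantelli lemma shows that a.s., for all large $n$ and $e^{-n}\leq t\leq e^{1-n}$,
\[
    u(x,X_t^*)\geq u(x,r_n)\geq\frac1{h(r_n)}=\frac{c_1}{2}\,\phi(e^{-n})\geq\frac{c_1}{6}\,\phi(t).
\]
Here we used $\phi(t)\leq e^{1-n}/\log(n-1)\leq3\phi(e^{-n})$. Thus $L(x)\geq c_1/6$.

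\smallskip
\emph{Step 2: $L(x)<\infty$ under \eqref{A3} and \eqref{A3p}.} Let $t_n:=n^{-n}$ and choose $r_n$ with $h(r_n)=1/(c_2\phi(t_n))$, that is, $c_2t_nh(r_n)=\log(n\log n)$. By \eqref{exit3}, \eqref{exit1} and $t_{n+1}\leq t_n/n$,
\[
    p_n\geq\frac{\theta}{n\log n}
    \qquad\text{and}\qquad
    \Pp^x(X_{t_{n+1}}^*>r_n)\leq\frac{M\kappa}{c_2}\,\frac{\log(n\log n)}{n}\longrightarrow0.
\]
So Lemma~\ref{lem-last} applies, and a.s.\ for infinitely many $n$
\[
    u(x,X_{t_n}^*)\leq u(x,2r_n)\leq\frac{\kappa}{h(2r_n)}\leq\frac{4\kappa}{h(r_n)}=4\kappa c_2\,\phi(t_n).
\]
Thus $L(x)\leq4\kappa c_2$.

\smallskip
\emph{Step 3: inversion.} By monotonicity, $u(x,r)\geq\rho$ implies $r\geq u^{-1}(x,\rho)$, and $u(x,r)<\rho$ implies $r\leq u^{-1}(x,\rho)$. Hence, for $0<\lambda<\infty$, we have a.s.
\begin{equation}\label{inside}
\begin{aligned}
    X_t^*&\geq u^{-1}(x,\lambda\phi(t))&&\text{for all small $t$, if $\lambda<L(x)$;}\\
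    X_t^*&\leq u^{-1}(x,\lambda\phi(t))&&\text{for arbitrarily small $t$, if $\lambda>L(x)$.}
\end{aligned}
\end{equation}
Under \eqref{D} and for fixed $\lambda$, the ratio $u^{-1}(x,\lambda\rho)/u^{-1}(x,\rho)$ stays between two positive constants as $\rho\to0$. Therefore $C(x)>0$, and $C(x)<\infty$ whenever $L(x)<\infty$.
\end{proof}

\begin{remark}\label{rem-exit}
Assume \eqref{A1}--\eqref{A3} and \eqref{A3p}, but not \eqref{D}. Then \eqref{inside} still holds, and so does the exit time law from the proof in \cite{KS}: with $\tau_a:=\inf\{s:|X_s-x|>a\}$ and $\Phi(\rho):=\rho\log|\log\rho|$,
\[
    \varlimsup_{a\to0}\frac{\tau_a}{\Phi(u(x,a))}=\frac1{L(x)}\qquad(\Pp^x\text{-a.s.}).
\]
To see this, note that $\Phi$ increases near $0$ and that $\Phi(\lambda\phi(t))\sim\lambda t$ as $t\to0$. Also $0<\tau_a\to0$ as $a\to0$, because $L(x)>0$ forces $X_t^*>0$ for $t>0$. If $0<\lambda<L(x)$ and $a$ is small, then $u(x,a)\geq u(x,X_t^*)\geq\lambda\phi(t)$ for all $t<\tau_a$. Hence $\Phi(u(x,a))\geq(1+o(1))\lambda\tau_a$. If $\lambda>L(x)$, take arbitrarily small $t$ with $u(x,X_t^*)<\lambda\phi(t)$ and put $a:=X_t^*$. Then $\tau_a\geq t$ and $\Phi(u(x,a))\leq(1+o(1))\lambda t$.
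\end{remark}

\section{On the additional assumptions}\label{sec-ex}

Both processes in this section are L\'evy processes started at $x=0$. Thus \eqref{A2} is automatic and $u(0,r)=1/h(r)$. The first example disproves \cite[Theorem~2]{KS} as stated and shows that \eqref{D} cannot be omitted from Theorem~\ref{main}\,b). It is a variant of the variance-gamma example in \cite[Section~3]{ADS}.

\begin{example}\label{ex-log}
Let $X$ be the symmetric pure-jump L\'evy process with $\nu(dz)=dz/(2|z|)$ on $0<|z|\leq1$. Its symbol is real, so \eqref{A1} holds, and by symmetry \eqref{A3} and \eqref{A3p} hold with $q=1/2$. For $r\leq1$ and small $t$,
\[
    h(r)=\tfrac12+\log\tfrac1r,\qquad u^{-1}(0,\phi(t))=\sqrt e\,|\log t|^{-1/t}.
\]
We claim that $C(0)=0$.

The probability that no jump of size greater than $r$ occurs in $[0,t]$ is $r^t$. The remaining jumps form an independent martingale with variance $tr^2/2$ at time $t$. By Kolmogorov's maximal inequality, $\Pp^0(X_t^*\leq r)\geq r^t(1-t/2)$. For $n\geq3$ put
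\[
    t_n:=n^{-n},\qquad r_n:=\frac1n\,(n\log n)^{-1/t_n}\leq\frac1n\,u^{-1}(0,\phi(t_n)).
\]
By spatial homogeneity,
\[
    p_n\geq\Pp^0(X_{t_n}^*\leq r_n)\geq\Big(1-\frac{t_n}2\Big)\frac{n^{-t_n}}{n\log n}\sim\frac1{n\log n}.
\]
Moreover $t_{n+1}h(r_n)=O(n^{-1}\log n)$, so $\Pp^0(X_{t_{n+1}}^*>r_n)\to0$ by \eqref{exit1}. Lemma~\ref{lem-last} shows that a.s.\ $X_{t_n}^*\leq\frac2n\,u^{-1}(0,\phi(t_n))$ for infinitely many $n$, which proves the claim.
\end{example}

The second example shows that \eqref{A3p} cannot be omitted from Theorem~\ref{main}\,c). The behaviour it exhibits is well known, cf.\ \cite{FP71}.

\begin{example}\label{ex-sub}
Let $X$ be the subordinator with $\Ee^0e^{-\lambda X_t}=e^{-t\sqrt\lambda}$. Its symbol $(-i\xi)^{1/2}$ satisfies \eqref{A1} with $c_0=1$, and \eqref{A3} holds since the paths increase. By scaling, $u(0,r)$ is a constant multiple of $\sqrt r$. So $u^{-1}(0,\rho)$ is a constant multiple of $\rho^2$, and \eqref{D} holds. Markov's inequality gives
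\[
    \Pp^0(X_t^*\leq r)\leq\inf_{\lambda>0}e^{\lambda r-t\sqrt\lambda}=e^{-t^2/(4r)}.
\]
For $t=e^{-n}$ and $r=N\phi(e^{-n})^2$ the bound equals $\exp(-(\log n)^2/(4N))$, which is summable for every $N>0$. As in Step~1, a.s.\ $X_t^*\geq N\phi(t)^2/9$ for all small $t$. Since $N$ is arbitrary, $C(0)=L(0)=\infty$.
\end{example}

\end{document}
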